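\documentclass[manuscript,nonacm]{acmart}

\usepackage{mathtools}
\DeclareMathOperator{\tr}{tr}

\title[Symmetric Bounded Indistinguishability from the Binomial Theorem]{Symmetric Bounded Indistinguishability: A Proof from the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Williamson recently bounded the statistical distance between the $t$-wise marginals of two symmetric distributions over $\{0,1\}^n$ whose $k$-wise marginals are within distance $\delta$. His proof approximates statistical tests in a basis of Hahn polynomials. We give a short proof of the same theorem, for all parameters, that uses neither orthogonal polynomials nor polynomial approximation. Expanding $(xx'+yy')^{2m}$ by the binomial theorem, once in real and once in complex coordinates, expresses a squared distance between the $m$-wise marginals as a binomially weighted sum of nonnegative numbers that do not depend on $m$. The theorem follows by comparing the weights at $m=k$, $t$ and $n$. As a supplement, the same calculation with $2\times2$ matrices recovers Williamson's explicit form of the bound, with slightly better constants.
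\end{abstract}

\begin{document}
\maketitle

\section{Introduction}
Let $\mu$ and $\nu$ be distributions over $\{0,1\}^n$ that are symmetric, that is, unchanged by permuting coordinates. Write $\Delta_m$ for the statistical distance between their marginals on any $m$ coordinates. The pair is called $(k,\delta)$-wise indistinguishable when $\Delta_k\le\delta$. The question is how large $\Delta_t$ can then be for $t>k$.

\paragraph{Cryptographic motivation.}
A dealer can share a secret bit among $n$ parties by handing out the coordinates of a sample from either $\mu$ or $\nu$. Then $\Delta_m$ is the best advantage with which $m$ parties can tell the two secrets apart. This view of secret sharing was developed by Bogdanov, Ishai, Viola and Williamson~\cite{BIVW}, and it includes the visual schemes of Naor and Shamir~\cite{NS}. A bound on $\Delta_t$ says that a symmetric scheme designed to resist $k$ parties also resists larger coalitions.

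\paragraph{Prior work.}
For $\delta=0$, Bogdanov, Mande, Thaler and Williamson~\cite{BMTW} used Chebyshev polynomials to prove $\Delta_t\le t^{O(1)}e^{-\Omega(k^2/t)}$ when $t\le n/64$. Huang and Viola~\cite{HV} studied the power of symmetric tests when $\delta>0$. For $\delta=0$ and $t=k+1$, Williamson~\cite{W21} found the largest possible $\Delta_t$ up to polynomial factors, using discrete Chebyshev polynomials.

The general bound is due to Williamson~\cite{W26}, who also showed that it is tight up to polynomial factors when $\delta=0$. It is stated in terms of
\[
I(x):=\tfrac12\bigl((1+x)\log_2(1+x)+(1-x)\log_2(1-x)\bigr),\qquad 0\le x\le1,
\]
where $0\log_20:=0$. His proof quotes the orthogonality relation and norm formula for Hahn polynomials. It computes the action of hypergeometric sampling on these polynomials through factorial moments, and then replaces each test on $t$ bits by an approximating test on $k$ bits. We know of no other proof in the literature.

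\paragraph{Our contribution.}
We give an elementary, self-contained proof of the main theorem of~\cite{W26}. When $m=0$, the expression $m\cdot I(0/m)$ is read as $0$.

\begin{theorem}[{\cite[Theorem 1.1]{W26}}]
\label{thm:main}
For integers $0\le s\le k<t<n$, every symmetric $(k,\delta)$-wise indistinguishable pair on $\{0,1\}^n$ satisfies
\[
\Delta_t\le (n+1)^{3/2}\cdot\frac{2^{n\cdot I(s/n)}+\delta\cdot2^{k\cdot I(s/k)}}{2^{t\cdot I(s/t)}}.
\]
\end{theorem}

Taking $s=k$ gives the bound for perfect indistinguishability.

\begin{corollary}
If $\delta=0$, then $\Delta_t\le(n+1)^{3/2}\,2^{\,n\cdot I(k/n)-t\cdot I(k/t)}$.
\end{corollary}

Williamson states Theorem~\ref{thm:main} with the factor $n^{O(1)}$. He deduces it from the finer inequality~\cite[Theorem 5.1]{W26}
\begin{equation}
\label{eq:explicit}
\Delta_t\le\sqrt{n+1}\,\lambda_{n,t,s+1}+\delta\sqrt{k+1}\,\lambda_{t,k,s}^{-1},
\end{equation}
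in which
\[
\lambda_{n,t,r}:=\sqrt{\frac{\beta_t(r)}{\beta_n(r)}},
\qquad
\beta_m(r):=\prod_{j=0}^{r-1}\frac{m-j}{m+j+2}.
\]
Our proof of Theorem~\ref{thm:main} bypasses~\eqref{eq:explicit}. A variant of it gives the next statement, which implies~\eqref{eq:explicit} with a factor $\sqrt2$ to spare. Thus nothing is lost even in the constants.

\begin{theorem}
\label{thm:constants}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\Delta_t^2\le\frac{n+1}{2}\,\lambda_{n,t,s+1}^2+\frac{k+1}{2}\,\delta^2\lambda_{t,k,s}^{-2}.
\]
\end{theorem}

We do not revisit the lower bounds or the repair bounds of~\cite{W26}.

\paragraph{Techniques and roadmap.}
We work with $\mu-\nu$ directly and never consider a test. All of its marginals are stored in one linear functional on polynomials in $x$ and $y$. Consistency of the marginals says that this functional ignores factors of $x^2+y^2$. In the coordinate $z=x+iy$ that factor is the monomial $z\bar z$, so it can be cancelled from every term of a binomial expansion. What is left depends on the number $m$ of observed bits only through the weights $4^{-m}\binom{2m}{m+r}$. These weights are the source of the function $I$. This one calculation replaces the Hahn polynomials, their norms, the sampling operator and the approximating tests.

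From~\cite{W26} we keep the passage to a Euclidean norm and the idea of splitting a sum at $s$ using monotone ratios. Encoding a symmetric distribution by moments is classical~\cite[Chapter VII]{Feller}. Our double expansion is an instance of the unitary invariance of the Bombieri norm~\cite{BBEM,Reznick}. For mixtures of binomials, a differently normalised form of the resulting identity appears in work of Favano et al.\ on the binomial channel~\cite[Proposition 4]{Favano}, where it is derived using orthogonal polynomials. What we add is the direct derivation of this identity and its use for indistinguishability. No result of these works is assumed below.

Section~\ref{s:prelim} fixes notation, Section~\ref{s:identity} proves the identity, and Section~\ref{s:main} deduces Theorem~\ref{thm:main}. Section~\ref{s:constants} is needed only for Theorem~\ref{thm:constants}.

\section{Research Methods and Use of AI Tools}
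The proofs and text of this note were produced by Claude, an AI system, without computer algebra. They have not been refereed or formally verified.

\section{Preliminaries}
\label{s:prelim}
\subsection{Symmetric distributions and statistical distance}
Fix symmetric $\mu$ and $\nu$. For integers $a,b\ge0$ with $a+b\le n$, put
\[
q(a,b):=\Pr_{X\sim\mu}[X_1\cdots X_{a+b}=1^a0^b]-\Pr_{Y\sim\nu}[Y_1\cdots Y_{a+b}=1^a0^b].
\]
By symmetry, any other string with $a$ ones and $b$ zeros gives the same value. Summing over the next bit therefore gives
\begin{equation}
\label{eq:consistency}
q(a,b)=q(a+1,b)+q(a,b+1)\qquad(a+b<n).
\end{equation}
For $0\le a\le m\le n$, let $p_m(a):=\binom ma q(a,m-a)$. The vector $p_m$ has sum zero and $\|p_m\|_1=2\Delta_m$. Hence
\begin{equation}
\label{eq:norms}
\frac{4\Delta_m^2}{m+1}\le\|p_m\|_2^2\le2\Delta_m^2.
\end{equation}
The first inequality is Cauchy--Schwarz. The second holds because the positive entries sum to $\Delta_m$ and the negative entries sum to $-\Delta_m$.

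\subsection{Binomial coefficients}
Write
\[
B_m(r):=4^{-m}\binom{2m}{m+r},
\]
which is zero for $|r|>m$. We use two textbook estimates, whose proofs are recalled in the appendix.

\begin{lemma}
\label{lem:binomial}
For integers $0\le a,r\le m$,
\[
\binom ma^2\le\binom{2m}{2a}\le(m+1)\binom ma^2
\qquad\text{and}\qquad
\frac1{2m+1}\le B_m(r)\,2^{2m\cdot I(r/m)}\le1.
\]
\end{lemma}

\section{A binomial identity}
\label{s:identity}
We measure the distance between the $m$-wise marginals by
\[
F_m:=\sum_{a=0}^m\binom{2m}{2a}q(a,m-a)^2.
\]
By Lemma~\ref{lem:binomial}, $F_m$ lies between $\|p_m\|_2^2$ and $(m+1)\|p_m\|_2^2$. So~\eqref{eq:norms} gives
\begin{equation}
\label{eq:F}
\frac{4\Delta_m^2}{m+1}\le F_m\le2(m+1)\Delta_m^2.
\end{equation}

\begin{lemma}
\label{lem:identity}
There are $w_0,\dots,w_n\ge0$ such that, simultaneously for all $0\le m\le n$,
\[
F_m=\sum_{r=0}^nB_m(r)\,w_r.
\]
\end{lemma}

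\begin{proof}
Define a $\mathbb C$-linear functional $L$ on polynomials in $x,y$ of degree at most $2n$ by
\[
L(x^{2a}y^{2b}):=q(a,b),
\]
and by $L:=0$ on monomials with an odd exponent. Checking on monomials with~\eqref{eq:consistency}, we see that
\[
L\bigl((x^2+y^2)P\bigr)=L(P)\qquad\text{whenever }\deg P\le2n-2.
\]
Put $z:=x+iy$ and $\bar z:=x-iy$. Since $L$ kills odd powers of $y$, the values $L(z^{2r})$ and $L(\bar z^{2r})$ are the same real number $c_r$, for $0\le r\le n$. Cancelling factors of $z\bar z=x^2+y^2$ gives
\begin{equation}
\label{eq:cancel}
L(z^{m+r}\bar z^{m-r})=c_{|r|}\qquad(|r|\le m\le n).
\end{equation}

Take a second pair of variables $x',y'$, with $z'$ and $\bar z'$ defined in the same way. Raise both sides of
\[
xx'+yy'=\tfrac12\,(z\bar z'+\bar zz')
\]
to the power $2m$. The binomial theorem gives
\[
\sum_{j=0}^{2m}\binom{2m}{j}\,x^jy^{2m-j}\cdot(x')^j(y')^{2m-j}
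=\sum_{r=-m}^{m}B_m(r)\,z^{m+r}\bar z^{m-r}\cdot(z')^{m-r}(\bar z')^{m+r}.
\]
Apply $L$ in the unprimed variables and then in the primed variables. The left side becomes $F_m$. By~\eqref{eq:cancel}, the right side becomes $\sum_{r=-m}^mB_m(r)\,c_{|r|}^2$. Since $B_m(-r)=B_m(r)$, we may take $w_0:=c_0^2$ and $w_r:=2c_r^2$ for $r\ge1$.
\end{proof}

For example, when $m=2$ and $q_a:=q(a,2-a)$, the identity reads
\[
q_0^2+6q_1^2+q_2^2=\tfrac38(q_0+2q_1+q_2)^2+\tfrac12(q_2-q_0)^2+\tfrac18(q_0-6q_1+q_2)^2.
\]

\section{Proof of Theorem~\ref{thm:main}}
\label{s:main}
The same nonnegative numbers $w_r$ occur in $F_k$, $F_t$ and $F_n$, so it remains to compare their weights term by term.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le r\le m$ we have
\[
\frac{B_m(r+1)}{B_m(r)}=\frac{m-r}{m+r+1},
\]
which increases with $m$. Hence $B_t(r)/B_n(r)$ decreases in $r$ for $0\le r\le t$, while $B_t(r)/B_k(r)$ increases in $r$ for $0\le r\le k$. It follows that, for every $0\le r\le n$,
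\begin{equation}
\label{eq:compare}
B_t(r)\le\frac{B_t(s+1)}{B_n(s+1)}\,B_n(r)+\frac{B_t(s)}{B_k(s)}\,B_k(r).
\end{equation}
Indeed, the second term alone suffices when $r\le s$, the first term alone suffices when $s<r\le t$, and the left side is zero when $r>t$.

By the same monotonicity, the first coefficient in~\eqref{eq:compare} is at most $B_t(s)/B_n(s)$. Multiply by $w_r$ and sum over $r$. Lemma~\ref{lem:identity} yields
\[
\frac{F_t}{B_t(s)}\le\frac{F_n}{B_n(s)}+\frac{F_k}{B_k(s)}.
\]
Now use~\eqref{eq:F} with $\Delta_n\le1$ and $\Delta_k\le\delta$, and then Lemma~\ref{lem:binomial}:
\begin{align*}
\Delta_t^2
&\le\frac{t+1}{2}\,B_t(s)\left(\frac{n+1}{B_n(s)}+\frac{(k+1)\delta^2}{B_k(s)}\right)\\
&\le(n+1)^3\,2^{-2t\cdot I(s/t)}\left(2^{2n\cdot I(s/n)}+\delta^2\,2^{2k\cdot I(s/k)}\right).
\end{align*}
The theorem follows on taking square roots, since $\sqrt{u^2+v^2}\le u+v$ for $u,v\ge0$.
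\end{proof}

\section{Proof of Theorem~\ref{thm:constants}}
\label{s:constants}
The comparison of $F_m$ with $\|p_m\|_2^2$ cost a polynomial factor. We can avoid it by letting $x$ and $y$ be complex, with a $2\times2$ matrix in the role of $z$. The double expansion then produces $\|p_m\|_2^2$ itself, with the weights $\beta_m(r)$ from the introduction. Note that $\beta_m(r)=0$ for $r>m$.

These weights are known as the eigenvalues of the Bernstein--Durrmeyer operator~\cite{Derriennic} and of the beta-binomial Gibbs sampler~\cite{DKS}. The next lemma can also be read off from those works or from~\cite{W26}. We prove it directly.

\begin{lemma}
\label{lem:matrix}
There are $v_0,\dots,v_n\ge0$ such that, simultaneously for all $0\le m\le n$,
\[
(m+1)\|p_m\|_2^2=\sum_{r=0}^n\beta_m(r)\,v_r.
\]
\end{lemma}

\begin{proof}
For a complex $2\times2$ matrix $M$, let $S_r(M)$ be the restriction of $M^{\otimes2r}$ to the symmetric tensors, written in a fixed orthonormal basis. Its entries are homogeneous polynomials of degree $2r$ in the entries of $M$, and $S_r(MN^*)=S_r(M)S_r(N)^*$. If $M$ has eigenvalues $\xi,\eta$, then triangularising $M$ shows that $\tr S_r(M)=\sum_{|j|\le r}\xi^{r+j}\eta^{r-j}$. The binomial theorem can thus be written in the classical Clebsch--Gordan form
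\begin{equation}
\label{eq:trace}
(\tr M)^{2m}=\sum_{r=0}^md_{m,r}\,(\det M)^{m-r}\,\tr S_r(M),
\end{equation}
where
\[
d_{m,r}:=\binom{2m}{m+r}-\binom{2m}{m+r+1}
=\frac{2r+1}{m+r+1}\binom{2m}{m+r}
=\frac{2r+1}{m+1}\binom{2m}{m}\beta_m(r).
\]
To check~\eqref{eq:trace}, note that the coefficient of $\xi^{m+j}\eta^{m-j}$ on the right is $\sum_{r=|j|}^m d_{m,r}$, which telescopes to $\binom{2m}{m+j}$.

Define a linear functional $L$ on polynomials in $x,\bar x,y,\bar y$ of degree at most $2n$ by $L(|x|^{2a}|y|^{2b}):=q(a,b)$, and by $L:=0$ on all other monomials. It commutes with complex conjugation. By~\eqref{eq:consistency}, it satisfies $L((|x|^2+|y|^2)P)=L(P)$ whenever $\deg P\le 2n-2$. Let
\[
g:=\begin{pmatrix}x&y\\-\bar y&\bar x\end{pmatrix},
\]
let $g'$ be the same matrix in primed variables, and put $M:=g(g')^*$. Then
\begin{align*}
\tr M&=x\bar x'+\bar xx'+y\bar y'+\bar yy',\\
\det M&=(|x|^2+|y|^2)(|x'|^2+|y'|^2),\\
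\tr S_r(M)&=\sum_{i,j}S_r(g)_{ij}\,\overline{S_r(g')_{ij}}.
\end{align*}
Apply $L$ to~\eqref{eq:trace} in both sets of variables. By the multinomial theorem, the left side becomes
\[
\sum_{a+b=m}\frac{(2m)!}{(a!)^2(b!)^2}\,q(a,b)^2=\binom{2m}{m}\|p_m\|_2^2.
\]
On the right the determinants cancel, leaving $\sum_{r=0}^md_{m,r}\sum_{i,j}|L(S_r(g)_{ij})|^2$. So the lemma holds with
\[
v_r:=(2r+1)\sum_{i,j}\bigl|L(S_r(g)_{ij})\bigr|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
For $0\le r\le m$, the ratio $\beta_m(r+1)/\beta_m(r)=(m-r)/(m+r+2)$ increases with $m$. The argument for~\eqref{eq:compare} therefore applies with $\beta$ in place of $B$, and gives
\[
\beta_t(r)\le\lambda_{n,t,s+1}^2\,\beta_n(r)+\lambda_{t,k,s}^{-2}\,\beta_k(r).
\]
Multiply by $v_r$ and sum over $r$. By Lemma~\ref{lem:matrix} and~\eqref{eq:norms},
\[
4\Delta_t^2\le(t+1)\|p_t\|_2^2\le2(n+1)\lambda_{n,t,s+1}^2\,\Delta_n^2+2(k+1)\lambda_{t,k,s}^{-2}\,\Delta_k^2.
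\]
Since $\Delta_n\le1$ and $\Delta_k\le\delta$, the theorem follows.
\end{proof}

\appendix
\section{Technical lemma}
\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
Vandermonde's identity gives $\binom{2m}{2a}=\sum_j\binom m{a+j}\binom m{a-j}$. The sum has at most $m+1$ nonzero terms. By log-concavity of the binomial coefficients, the largest of them is $\binom ma^2$. This proves the first estimate.

The second estimate is trivial for $m=0$. For $m\ge1$, put $\theta:=(m+r)/(2m)$. By the definition of $I$, and with $0^0=1$,
\[
B_m(r)\,2^{2m\cdot I(r/m)}=\binom{2m}{m+r}\theta^{m+r}(1-\theta)^{m-r}.
\]
This is the probability that a $\mathrm{Bin}(2m,\theta)$ variable equals its mode $m+r$. As the largest of $2m+1$ probabilities summing to $1$, it lies between $1/(2m+1)$ and $1$.
\end{proof}

\end{document}
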